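\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\wh}{\widehat}

\title{Algebraic differential equations for Fox--Wright functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Fox--Wright series with positive real slopes that satisfy an algebraic differential equation. Up to elementary modifications, they are the series with rational slopes and the multisections of Lambert's binomial series. In particular, the Mittag-Leffler and Wright functions are differentially transcendental for every irrational index. We also obtain the corresponding list for Fox's functions $H^{m,0}$. The proofs rest on a monodromy representation of infinite rank generated by pseudo-reflections, and on a theorem of Motzkin--Rabin type for arrangements in a two-dimensional torus.
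\end{abstract}

\maketitle

\section{Introduction}

O.\ H\"older proved in \cite{Ho87} that the Gamma function satisfies no algebraic differential equation. A power series whose \emph{coefficients} are Gamma values can behave differently. Consider the Mittag-Leffler function
\[E_{\alpha,\beta}(x)=\sum_{n\ge0}\frac{x^n}{\Gamma(\alpha n+\beta)}.\]
If $\alpha>0$ is rational, it is a finite sum of hypergeometric series and solves a linear differential equation. If $\alpha$ is irrational, the equations in which it appears are of fractional order, and one may ask whether it solves any ordinary algebraic differential equation, linear or not.

A Fox--Wright series is a series of the form
\[\sum_n\frac{\prod_j\Gamma(a_j+A_jn)}{\prod_k\Gamma(b_k+B_kn)}\,x^n\]
with complex $a_j,b_k$ and positive real \emph{slopes} $A_j,B_k$, see \cite{Wr35}. The inverse Mellin transforms of the same quotients are Fox's functions $H^{m,0}$, see \cite{Fo61,Br64}. Irrational slopes do not by themselves prevent a differential equation. Lambert's series $\sum_n\binom{An+a}{n}x^n$ is an elementary function of the solution of $w=x(1+w)^A$, so it is differentially algebraic for every $A$.

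We show that there is essentially no other exception. Up to rescaling $x$ and multiplying the coefficients by a rational function of $n$, \emph{a Fox--Wright series is differentially algebraic if and only if it can be written with rational slopes, or as $\sum_n\binom{An+a}{pn}x^n$ with a positive integer $p$}. The series may be entire, have a finite radius of convergence, or diverge, and no genericity or Diophantine condition is imposed. In the same sense, \emph{a function $H^{m,0}$ is differentially algebraic if and only if it can be written with commensurable slopes, or its Mellin transform is Euler's Beta function $\mathrm B(a+As,a'+Bs)$ or the reciprocal of it}.

The closest earlier results known to us concern linear equations. P.\ Flajolet, S.\ Gerhold and B.\ Salvy proved in \cite{FGS10} that sequences such as $\Gamma(\alpha n)$ with $\alpha\notin\QQ$, or $\Gamma(n\sqrt2)/\Gamma(n\sqrt3)$, are not holonomic; see also \cite{BGKL08}. We have not found the nonlinear question answered even for $E_{\alpha,\beta}$. The Galois-theoretic criteria for differential transcendence, such as those of \cite{ADH21}, require a linear difference equation for the function, and none is available here.

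Our method is to compare the branches of the function, all of which must solve the same equation. Suppose first that $\sum A_j=\sum B_k$. In the variable $\log x$, the local monodromies are then pseudo-reflections, and they are translates of one another. Their matrix coefficients are the coefficients of a quotient of binomials, which we call the symbol. The symbol takes the place of the two characteristic polynomials in Levelt's description of hypergeometric monodromy \cite[Theorem 3.5]{BH89}. An algebraic differential equation bounds the number of commuting reflections that move a given branch. This becomes an incidence condition on the divisor of the symbol, which we solve using Motzkin's descent argument for two-coloured lines, cf.\ \cite{PS04}. The analytic continuation and the singularities of these functions have been studied by B.\ Braaksma \cite{Br64}, K.\ Aomoto and K.\ Iguchi \cite{AI00}, and D.\ Karp and E.\ Prilepkina \cite{KP15,KP19}. We derive the formulae that we need directly. Families of functions sharing one algebraic differential equation were studied by M.\ Boshernitzan and L.\ Rubel \cite{BR86}.

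If $\sum A_j\ne\sum B_k$, we write the function as a Laplace transform of a ramified pullback of a function of the first kind, and read off its Stokes phenomenon from the monodromy. For confluent hypergeometric and generalised Airy equations, this technique is used by M.\ Hien \cite{Hi22} and by A.\ Hohl and K.\ Jakob \cite{HJ22}. We combine it with a principle familiar from \'Ecalle's resurgence theory, cf.\ \cite{MS16}: an exponentially small difference of two solutions solves the linearised equation.

\subsection*{Outline}
Section~\ref{sect:pre} contains the general lemmas on algebraic differential equations and the definition of the symbol. Section~\ref{sect:bal} treats the case $\sum A_j=\sum B_k$, and Section~\ref{sect:conf} the remaining cases. The classification is assembled in Theorems~\ref{thm:main} and~\ref{thm:H}, and is then applied to the classical examples.

\subsection*{Notation \& conventions}
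We write $\CC[\RR]$ for the ring of finite sums $\sum m_\lambda q^\lambda$ with real exponents. Its elements are also regarded as functions of $s\in\CC$ through $q^\lambda=e^{2\pi i\lambda s}$. Asymptotic expansions hold for $y\to\infty$, uniformly on closed subsectors of an open sector. They have the form $\sum_\nu p_\nu(\log y)y^{-\nu}$, where the $p_\nu$ are polynomials and each left half-plane contains finitely many of the $\nu\in\CC$. Such expansions are unique and can be multiplied and differentiated.

\section{Preliminaries}\label{sect:pre}

\subsection{Differentially algebraic functions}
A holomorphic function or a formal series is \emph{differentially algebraic}, or \emph{D-algebraic}, if it generates, together with its derivatives, a field of finite transcendence degree over $\CC$. Equivalently, it is annihilated by a non-zero differential polynomial with polynomial coefficients. One can always take the coefficients to be constant, with respect to either $d/dx$ or $x\,d/dx$.

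We use the usual closure properties without comment. D-algebraicity is preserved by field operations, differentiation, composition, compositional inversion and analytic continuation. It is also preserved by solving a non-zero linear differential equation with D-algebraic coefficients and right-hand side. An asymptotic expansion of a function satisfies every equation that the function satisfies.

\begin{lemma}\label{lem:cube}
Let $g,g_1,\dots,g_k$ be holomorphic on a domain, with $g_1,\dots,g_k$ linearly independent. Let $P\neq0$ be a differential polynomial with constant coefficients, of order $\ell$ and total degree $d$. If $P(g+\sum_{i\in J}g_i)=0$ for all $J\subset\{1,\dots,k\}$, then $k<d(\ell+1)$.
\end{lemma}
\begin{proof}
Let $\widetilde P$ be the symmetric $d$-linear form on $\CC^{\ell+1}$ attached to the top homogeneous part of $P$. Alternating summation over the subsets of a set of $d$ indices shows that $\widetilde P$ vanishes on the $\ell$-jets of any $d$ distinct functions $g_i$. If $k\ge d(\ell+1)$, choose $d$ disjoint blocks of $\ell+1$ of these functions, and a point where none of the $d$ Wronskians vanishes. The jets of each block form a basis of $\CC^{\ell+1}$ at this point. Hence $\widetilde P=0$, a contradiction.
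\end{proof}

\subsection{Truncated Laplace transforms}
In this subsection $Q$ is a differential polynomial with coefficients in $\CC[y]$. Both lemmas are standard in the theory of Borel summation.

\begin{lemma}\label{lem:trunc}
Let $\rho$ be holomorphic near a segment $(0,t_1]$ and given near $0$ by a convergent series $\sum_{n\ge0}\rho_nt^{\gamma+n\delta-1}$, where $\Re\gamma>0$ and $\delta>0$. Put
\[\psi(y)=\int_0^{t_1}e^{-yt}\rho(t)\,dt,\qquad \wh\psi(y)=\sum_{n\ge0}\rho_n\Gamma(\gamma+n\delta)y^{-\gamma-n\delta}.\]
Then $\psi\sim\wh\psi$ in the sector $|\arg(t_1y)|<\pi/2$. If $Q(\wh\psi)=0$, then $Q(\psi)=O(y^Ne^{-t_1y})$ there for some $N$. If $Q(\wh\psi)=0$, $t_1=+\infty$ and $\rho$ has polynomial growth, then $Q(\psi)=0$.
\end{lemma}
\begin{proof}
The expansion is Watson's lemma. For large $N$, the function $y^{-N}Q(\psi)$ is the Laplace transform, along the ray through $t_1$, of a function $\chi$ of polynomial growth. On $(0,t_1)$ this function is a sum of convolution products of polynomials and of the functions $(-t)^i\rho(t)$, so it is analytic. Near $0$ it is a convergent series whose termwise Laplace transform is $y^{-N}Q(\wh\psi)=0$. Thus $\chi$ vanishes on $(0,t_1)$.
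\end{proof}

\begin{lemma}\label{lem:lin}
Let $\psi_1,\psi_2$ have the same expansion $\wh\psi$ in a sector on which $\Re(ty)>0$. Suppose that
\[e^{ty}(\psi_1-\psi_2)\sim\wh\chi,\qquad e^{ty}Q(\psi_i)\sim0\quad(i=1,2).\]
Then the linearisation $L=\sum_k\frac{\partial Q}{\partial Y^{(k)}}(\wh\psi)\,\partial_y^k$ annihilates $e^{-ty}\wh\chi$.
\end{lemma}
\begin{proof}
By Taylor's formula,
\[Q(\psi_1)-Q(\psi_2)=\sum_k\frac{\partial Q}{\partial Y^{(k)}}(\psi_2)\,(\psi_1-\psi_2)^{(k)}+O(y^Ne^{-2ty}).\]
Multiply by $e^{ty}$ and expand.
\end{proof}

\subsection{Gamma quotients and their symbols}\label{ss:symbol}

\begin{defn}
A \emph{Gamma quotient} is a function
\[c(s)=\kappa^s\,r(s)\prod_j\Gamma(a_j+A_js)^{\varepsilon_j}\]
with $\kappa>0$, $r\in\CC(s)^\times$, $a_j\in\CC$, slopes $A_j>0$ and $\varepsilon_j=\pm1$. We put $\Delta=\sum_j\varepsilon_jA_j$ and call $c$ \emph{balanced} if $\Delta=0$. Two Gamma quotients are \emph{equivalent} if their ratio has the form $\kappa^sr(s)$. The \emph{symbol} of $c$ is
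\[R_c=\prod_j(1-\alpha_jq^{A_j})^{-\varepsilon_j},\qquad\alpha_j=e^{2\pi ia_j}.\]
\end{defn}

Let $\Lambda\subset\RR$ be the group generated by $1$ and the slopes. A \emph{direction} is a positive primitive element $v\in\Lambda$. Exactly one direction is rational. The symbol factorises uniquely as $R_c=\prod_vR_v(q^v)$, with rational functions $R_v$ in one variable such that $R_v(0)=1$. The \emph{directions of $R_c$} are those with $R_v\ne1$. We say that $R_c$ has a zero, or a pole, in direction $v$ if $R_v$ has one in $\CC^\times$. If $d_v$ is the number of zeros minus the number of poles of $R_v$ in $\CC^\times$, then
\begin{equation}\label{eq:balance}
\sum_vd_vv=-\Delta.
\end{equation}

Euler's reflection formula gives
\begin{equation}\label{eq:refl}
c(s)=q^{\Delta/2}R_c\cdot c^\vee(-s),
\end{equation}
where $c^\vee(s)$ is a constant multiple of $\kappa^{-s}r(-s)\prod_j\Gamma(1-a_j+A_js)^{-\varepsilon_j}$. Passing from $c$ to $c^\vee$ changes the sign of $\Delta$. The symbol of $c^\vee$ is $\prod_j(1-\alpha_j^{-1}q^{A_j})^{\varepsilon_j}$. It has the same directions as $R_c$, with zeros and poles exchanged.

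\begin{lemma}\label{lem:symbol}
\textup{(a)} If $R_c$ has a pole in direction $v$, then $c$ has poles at all but finitely many terms of a progression $s_0-m/v$, $m\in\ZZ_{\ge0}$.

\textup{(b)} Two Gamma quotients are equivalent if and only if they have the same symbol.
\end{lemma}
\begin{proof}
The function $R_v(q^v)$ has poles along such a progression. The zeros of the other factors of $R_c$ form finitely many progressions with steps incommensurable to $1/v$, and each of them meets ours at most once. Since $c^\vee(-s)$ has no zeros for $\Re s\ll0$, (a) follows from \eqref{eq:refl}.

For (b), let $c$ be the ratio of the two quotients. If $R_c\ne1$, then $c$ or $1/c$ has infinitely many poles by (a). If $R_c=1$, then $\Delta=0$ and $c(s)=c^\vee(-s)$. Stirling's formula, applied in both half-planes, shows that $\kappa^sc(s)$ has polynomial growth outside a disc for a suitable $\kappa$. It is therefore rational.
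\end{proof}

Thus $c$ is equivalent to a quotient with rational slopes if and only if $R_c$ has no irrational direction. It is equivalent to one with commensurable slopes if and only if $R_c$ has at most one direction.

Choose $\sigma,\tau>0$, with $\sigma\notin\ZZ$, so large that all zeros and poles of the factors of $c$ and $c^\vee$ lie in the interior of the half-strip
\[S=\{\Re s\le\sigma,\ |\Im s|\le\tau\}.\]
The objects of this article are
\[f_c(x)=\sum_{n>\sigma}c(n)x^n\qquad\text{and, if }\Delta\ge0,\qquad H_c(x)=\frac1{2\pi i}\int_{\partial S}c(s)x^{-s}\,ds.\]
The boundary is positively oriented, and the integral converges for small $x>0$. Multiplying $c$ by a polynomial amounts to applying a polynomial in $x\,d/dx$. Hence D-algebraicity of $f_c$ and of $H_c$ depends only on the equivalence class of $c$.

If all slopes lie in $\ZZ v$, then $c(s+1/v)/c(s)$ is rational. In this case $H_c$ solves a linear differential equation over $\CC[x^{1/v}]$ and is D-algebraic. If moreover $v\in\QQ$, then $f_c$ solves a linear differential equation over $\CC[x]$.

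\section{The balanced case}\label{sect:bal}

\subsection{Monodromy}\label{ss:mono}
Let $b$ be a balanced Gamma quotient with symbol $R$. After passing to an equivalent quotient, we may assume that $b$ is \emph{normalised}. By this we mean that $s^\gamma b(s)$ has a non-zero limit as $s\to+\infty$, for some $\gamma$ with $\Re\gamma>2$. Then $b^\vee$ is normalised with the same $\gamma$. The functions $R^{\pm1}$ are bounded for $|\Im s|\ge\tau$. By \eqref{eq:refl} and Stirling's formula, both $b$ and $b^\vee$ are $O(|s|^{-\Re\gamma})$ outside the interior of $S$.

For $\varphi\in(1-q)^{-1}\CC[\RR]$ and $\Re u>0$ put
\[I_\varphi(u)=\frac1{2\pi i}\int_{\partial S}\varphi(s)\,b(s)\,e^{su}\,ds.\]
We write
\[h(u)=I_1(u)=H_b(e^{-u}),\qquad h_\lambda(u)=I_{q^\lambda}(u)=h(u+2\pi i\lambda),\qquad g=I_{1/(1-q)},\]
and $h^\vee$ for the function $h$ attached to $b^\vee$. For $u>0$, the contour defining $h$ can be opened to the line $\Re s=\sigma$. Hence $b(s)=\int_0^\infty h(u)e^{-su}\,du$ for $\Re s>\sigma$. Likewise, for $0<\Im u<2\pi$, the function $g$ is given by an integral over this line. That integral also converges for $\Re u\le0$, and for $\Re u<0$ it equals $f_b(e^u)/2\pi i$ by the residue theorem. Thus \emph{$2\pi i\,g$ is an analytic continuation of $f_b(e^u)$.}

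Let $W$ be the quotient of an element of $\CC[\RR]$ by a product of binomials $1-\alpha q^A$. We denote by $W^+$ and $W^-$ its expansions in increasing and in decreasing powers of $q$, and put
\[[W]=W^+-W^-=\sum_\lambda[W]_\lambda\,q^\lambda.\]
The supports of these series are locally finite, and $W\mapsto[W]$ is $\CC[\RR]$-linear.

We also need the auxiliary function
\[k(u)=\frac1{2\pi i}\int_{i\tau}^{\infty e^{i\theta}}b^\vee(-s)\,e^{su}\,ds,\qquad 0\le\theta\le2\pi,\quad|\arg u+\theta-\pi|<\frac\pi2.\]
Here the path avoids the interior of $-S$, and it runs above $-S$ for $\theta=0$ and below it for $\theta=2\pi$. The function $k$ is holomorphic for $|\arg u|<3\pi/2$ and is bounded near $0$ for $|\arg u|\le\pi$.

\begin{prop}\label{prop:mono}
\textup{(a)} For $\lambda_1\le\lambda_2$, the function
\[I_\varphi(u)-\sum_{\lambda_1\le\lambda\le\lambda_2}[R\varphi]_\lambda\,k(u+2\pi i\lambda)\]
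extends holomorphically to an open horizontal strip containing $\{-2\pi\lambda_2\le\Im u\le-2\pi\lambda_1\}$.

\textup{(b)} Continuation along a small counter-clockwise loop around $-2\pi i\lambda$ acts by
\[M_\lambda I_\varphi=I_\varphi-[R\varphi]_\lambda\,h_\lambda.\]

\textup{(c)} The function $u^{1-\gamma}h(u)$ is holomorphic and non-zero at $0$. For $-3\pi/2<\arg u<-\pi/2$ we have
\[k(u)-k(e^{2\pi i}u)=-h^\vee(-u),\]
and this is the continuation of $h$ obtained by turning clockwise near $0$.
\end{prop}
\begin{proof}
(a) The integrand of $I_\varphi$ is $R\varphi\cdot b^\vee(-s)e^{su}$, and bounded parts of the contour contribute entire functions. On the upper horizontal ray, split $(R\varphi)^+$ into the finitely many terms with $\lambda\le\lambda_2$ and a remainder. Up to an entire function, the term $q^\lambda$ contributes $k(u+2\pi i\lambda)$, which is holomorphic in the strip if $\lambda<\lambda_1$. The remainder is $O(e^{-2\pi\lambda'\Im s})$ on $\Im s\ge\tau$ for some $\lambda'>\lambda_2$. Turning the ray vertically upwards shows that its contribution is holomorphic for $\Im u>-2\pi\lambda'$. The lower ray has the opposite orientation and is treated in the same way with $(R\varphi)^-$.

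(b) Let $j(u)=\frac1{2\pi i}\int_{i\tau}^{\infty e^{i\theta}}b(s)e^{su}\,ds$, where $-\pi\le\theta\le\pi$ and the path avoids the interior of $S$. This function is holomorphic for $-\pi/2<\arg u<5\pi/2$. Comparing $\theta=\pi$ with $\theta=-\pi$ gives
\begin{equation}\label{eq:var}
j(u)-j(e^{2\pi i}u)=h(u).
\end{equation}
The series $R^+$ starts with $1$, so the argument in (a) shows that $j-k$ is holomorphic at $0$. By (a), the function $I_\varphi(u)-[R\varphi]_\lambda\,j(u+2\pi i\lambda)$ is holomorphic at $-2\pi i\lambda$. Now use \eqref{eq:var}.

(c) We have $1-[R]_0=\prod_j(-\alpha_j)^{-\varepsilon_j}=e^{2\pi i\gamma}$. By (b), the function $u^{1-\gamma}h$ is single-valued near $0$, and by (a) it has at most a pole. Watson's lemma, applied to $b(s)=\int_0^\infty h(u)e^{-su}du$, shows that its order at $0$ is zero. The difference $k(u)-k(e^{2\pi i}u)$ is the integral over the boundary of $-S$, which equals $-h^\vee(-u)$. Since $j-k$ is holomorphic at $0$, the last assertion follows from \eqref{eq:var}.
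\end{proof}

\begin{lemma}\label{lem:indep}
Suppose that $R$ has a pole in direction $v$. If $\lambda_1,\dots,\lambda_n$ are pairwise incongruent modulo $\ZZ v$, then $h_{\lambda_1},\dots,h_{\lambda_n}$ are linearly independent.
\end{lemma}
\begin{proof}
Let $\varphi=\sum m_iq^{\lambda_i}$ and suppose that $I_\varphi=0$. The Laplace transform of $I_\varphi$ is the Cauchy integral $\frac1{2\pi i}\int_{\partial S}\varphi(s)b(s)\frac{ds}{z-s}$. Its continuation into $S$ differs from $\varphi(z)b(z)$ by a holomorphic function. So $\varphi b$ has no poles in $S$. By Lemma~\ref{lem:symbol}, $\varphi(s_0-m/v)=0$ for all large $m$. The numbers $e^{-2\pi i\lambda_i/v}$ are distinct, hence all $m_i$ vanish.
\end{proof}

\subsection{Sparse symbols}

\begin{defn}
A subset of $\RR$ is \emph{sparse} if the number of its points in an interval of length $1$ is bounded. We call $W$ \emph{sparse} if the support of $W^+$ is sparse.
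\end{defn}

\begin{prop}\label{prop:sparse}
If $H_b$ is D-algebraic, then $R$ and $R^{-1}$ are sparse. If $f_b$ is D-algebraic, then $H_b$ is D-algebraic and $R/(1-q)$ is sparse.
\end{prop}
\begin{proof}
If $f_b$ is D-algebraic, then so are $g$ and $h(u)=g(u)-g(u+2\pi i)$. For the other assertions we may assume that $R\neq1$. By \eqref{eq:balance}, $R$ then has a pole in some direction $v$.

We claim that the support of $[R\varphi]$ is sparse whenever $I_\varphi$ is D-algebraic. Let $P(I_\varphi)=0$, and let $\epsilon>0$ be smaller than $v$ and all slopes. Then $[R]_\lambda=0$ for $0<|\lambda|\le\epsilon$. Let $\lambda_1,\dots,\lambda_n$ be distinct points of the support of $[R\varphi]$ in an interval of length $\epsilon$. By Proposition~\ref{prop:mono}, $M_{\lambda_i}$ fixes $h_{\lambda_j}$ for $i\ne j$. Hence all the functions
\[I_\varphi-\sum_{i\in J}[R\varphi]_{\lambda_i}h_{\lambda_i},\qquad J\subset\{1,\dots,n\},\]
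are continuations of $I_\varphi$ and are annihilated by $P$. Lemmas~\ref{lem:indep} and~\ref{lem:cube} bound $n$ in terms of $P$, which proves the claim.

If $[W]$ has sparse support, so have $W^+$ and $W^-$, because their supports have only finitely many points in common. The choices $\varphi=1$ and $\varphi=1/(1-q)$ give the assertions on $R$ and $R/(1-q)$. Finally, $h^\vee$ is D-algebraic together with $h$, by Proposition~\ref{prop:mono}(c). So $(R_{b^\vee})^-$ has sparse support. Replacing $q$ by $q^{-1}$ turns this series into a constant multiple of $(R^{-1})^+$.
\end{proof}

\subsection{Arrangements in a torus}
Let $v_1,\dots,v_m$ be distinct directions, with $m\ge2$. Choose a homomorphism $\pi\colon\Lambda\to\ZZ^2$ such that the vectors $w_i=\pi(v_i)$ have positive first coordinate and are pairwise non-proportional. For the first coordinate one can take a multiple of a rational approximation to the inclusion $\Lambda\subset\RR$, and for the second a generic homomorphism. We number the $w_i$ by increasing slope.

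A product $W=\prod_iW_i(q^{v_i})$ of rational functions with $W_i(0)=1$ is mapped by $\pi$ to a rational function $\pi W$ on the torus $(\CC^\times)^2$, with coordinates $X,Y$. The components of its divisor are curves $X^kY^l=z$, where $(k,l)$ is the primitive vector on one of the rays $\RR_{>0}w_i$. We call them the \emph{lines} of direction $w_i$. Lines of different directions meet, and they do so transversally. Let $m_L$ be the multiplicity of a line $L$ in the divisor. For $p\in L$ put
\[n_L(p)=\sum_{L'\ni p,\ L'\ne L}m_{L'}.\]
If $L$ has primitive vector $\bar w$, and $d_j$ is the number of zeros minus the number of poles of $W_j$ in $\CC^\times$, then
\begin{equation}\label{eq:total}
\sum_{p\in L}n_L(p)=\sum_jd_j\,|\det(\bar w,w_j)|.
\end{equation}

\begin{lemma}\label{lem:plane}
If $W$ is sparse, then $n_L(p)\ge0$ for every polar line $L$ and every $p\in L$.
\end{lemma}
\begin{proof}
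On the monoid generated by the $v_i$, an element $\lambda$ and the norm of $\pi(\lambda)$ are comparable. So the series $F=\pi(W^+)$ is well defined, and its support has $O(t)$ points in the disc of radius $t$. We first show that this support lies within bounded distance of the rays $\RR_{\ge0}w_i$.

Let $D_i$ be the image under $\pi$ of the denominator of $W_i(q^{v_i})$. Fix $i<m$, and put $D'=D_1\cdots D_i$ and $D''=D_{i+1}\cdots D_m$. The support of $D'F$ is within bounded distance of the cone spanned by $w_{i+1},\dots,w_m$. That of $D''F$ is within bounded distance of the cone spanned by $w_1,\dots,w_i$. Both series therefore vanish on a translate $C'\subset C$ of the cone $C$ spanned by $w_i$ and $w_{i+1}$.

Since $D'$ and $D''$ are coprime, they generate an ideal of finite codimension in $\CC[X^{\pm1},Y^{\pm1}]$. This ideal contains a non-zero polynomial in the monomial with exponent $w_i$, and one in the monomial with exponent $w_{i+1}$. After moving $C'$ further into $C$, the coefficients of $F$ on $C'$ thus satisfy linear recurrences with constant coefficients along $w_i$ and along $w_{i+1}$. A non-zero solution of such a recurrence has bounded gaps between its non-zero terms. A single non-zero coefficient in $C'$ would therefore produce at least $\mathrm{const}\cdot t^2$ points of the support in the disc of radius $t$. So $F$ vanishes on $C'$, as required.

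We can now write $F=\sum F_i$, with $F_i$ supported on finitely many half-lines of direction $w_i$. Put $D=D_1\cdots D_m$. As $DF$ has finite support, so has each $DF_i$. Choose monomial coordinates $(t,t')$ such that $t$ is the primitive monomial of direction $w_i$. Then $F_i\in\CC((t))[t'^{\pm1}]$. So $D$ divides the Laurent polynomial $DF_i$ in this ring, and hence in $\CC(t)[t'^{\pm1}]$. It follows that $\pi W=\sum F_i$, where $F_i$ is a rational function with poles only along curves of direction $w_i$.

Let $L=\{t=t_0\}$ be a polar line of direction $w_i$. The restriction of $(t-t_0)^{-m_L}\pi W$ to $L$ equals that of $(t-t_0)^{-m_L}F_i$, which is a Laurent polynomial in $t'$. Its order at $p$ is $n_L(p)$.
\end{proof}

\begin{cor}\label{cor:extreme}
Let $R$ be a balanced symbol with at least one irrational direction, and suppose that $R/(1-q)$ is sparse. Then $R$ has an irrational direction in which it has no pole, and which is not a non-negative rational combination of the other directions of $R$.
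\end{cor}
\begin{proof}
Choose $\pi$ for the directions of $R$ together with the rational direction. Among the directions of $R$, the first or the last in the order of slopes is irrational. Call it $v$. It is not a non-negative combination of the others. Suppose that $L$ is a polar line of direction $\pi(v)$, and apply \eqref{eq:total} to $W=R/(1-q)$. The determinants coming from $R$ all have the same sign, so their contribution is zero by \eqref{eq:balance}. The factor $1/(1-q)$ contributes $-|\det(\bar w,\pi(1))|<0$. This contradicts Lemma~\ref{lem:plane}.
\end{proof}

\begin{prop}\label{prop:beta}
Let $R$ be a balanced symbol with at least two directions. If $R$ and $R^{-1}$ are sparse, then one of them equals
\begin{equation}\label{eq:beta}
\frac{(1-\xi)(1-\eta)}{1-\xi\eta},\qquad\xi=\alpha q^A,\quad\eta=\beta q^B,
\end{equation}
where $\alpha,\beta\in\CC^\times$, $A,B>0$ and $A/B\notin\QQ$.
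\end{prop}
\begin{proof}
Let $v_1,\dots,v_m$ be the directions of $R$. By Lemma~\ref{lem:plane}, $n_L\ge0$ on polar lines and $n_L\le0$ on zero lines. In particular, every point lying on two lines lies on a zero line and on a polar line.

If $L$ has direction $w_1$ or $w_m$, the sum \eqref{eq:total} vanishes by \eqref{eq:balance}, so $n_L=0$ identically. Thus $m_L$ is the sum of all multiplicities at any point of $L$. Every line of direction $w_1$ meets every line of direction $w_m$, so all these lines have the same multiplicity $\mu$. Inverting $R$ if necessary, we assume that $\mu>0$.

Suppose that a zero line $L$ has direction $w_i$ with $1<i<m$. By Lemma~\ref{lem:motzkin} below, there cannot be polar lines of directions $w_j$ and $w_{j'}$ with $1<j<i<j'$. By symmetry, assume that there is no polar line of direction $w_j$ with $j<i$. By \eqref{eq:balance}, the sum \eqref{eq:total} equals $2\sum_{j<i}d_j|\det(\bar w,w_j)|$, which is positive. This contradicts $n_L\le0$. So all lines of intermediate direction are polar.

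Compose $\pi$ with an injective integer matrix which moves $w_1$ and $w_m$ to the positive coordinate axes. This pulls the divisor back along an unramified covering of tori and preserves the properties just obtained. The zero lines are now $X=x$ for $x\in S_1$ and $Y=y$ for $y\in S_2$, with finite sets $S_1,S_2\subset\CC^\times$. The polar lines have equations $X^kY^l=z$ with coprime $k,l>0$. Since $n_L=0$ on the zero lines, every point $(x,y)$ of a polar line satisfies
\begin{equation}\label{eq:grid}
x\in S_1\iff y\in S_2.
\end{equation}
Counting these points gives $l|S_1|=k|S_2|$, so $(k,l)$ is the same for all polar lines. Again because $n_L=0$, each point of $S_1\times S_2$ lies on a polar line of multiplicity $-\mu$.

Put $U_1=\{x^k:x\in S_1\}$ and $U_2=\{y^l:y\in S_2\}$. The constants $z$ of the polar lines are exactly the elements of $U_1U_2$. By \eqref{eq:grid}, $S_1$ and $S_2$ are the full preimages of $U_1$ and $U_2$, and $U_2=zU_1^{-1}$ for every $z\in U_1U_2$. So $|U_1|=|U_2|$, and all ratios of elements of $U_1$ stabilise $U_2$. Hence $U_1$ and $U_2$ are cosets of the group of $n$-th roots of unity for some $n$, and
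\[\pi R=\left(\frac{(1-\alpha X^{kn})(1-\beta Y^{ln})}{1-\alpha\beta X^{kn}Y^{ln}}\right)^{\mu}.\]
Comparing the factors in each direction gives $R=(1-\alpha q^A)^\mu(1-\beta q^B)^\mu(1-\alpha\beta q^C)^{-\mu}$, and $C=A+B$ by \eqref{eq:balance}. Finally,
\[(R^{-1})^+=\Big(1+\sum_{i\ge1}\xi^i+\sum_{j\ge1}\eta^j\Big)^\mu.\]
For $\mu\ge2$ every monomial $\xi^i\eta^j$ occurs in this series, and it is not sparse. So $\mu=1$.
\end{proof}

The descent in the next proof is the one used by Motzkin for lines in the projective plane, cf.\ \cite{PS04}.

\begin{lemma}\label{lem:motzkin}
Let finitely many lines in $(\CC^\times)^2$ be coloured red and blue, so that every point lying on two lines lies on lines of both colours. Then there are no four lines with strictly increasing slopes and alternating colours.
\end{lemma}
\begin{proof}
The groups $\CC^\times$ and $\RR/\ZZ$ are isomorphic, since they are divisible with the same torsion and the same rank. Transport the lines to $(\RR/\ZZ)^2$ and lift them to $\RR^2$. Each becomes an infinite family of parallel real lines. We obtain a locally finite arrangement in which both colours occur at every intersection point.

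Suppose that two red directions separate two blue ones. Take red lines of these two directions, meeting at $O$, and a blue line $\ell$ through $O$. One of the two blue directions is separated from that of $\ell$ by the red ones. A blue line of this direction which avoids $O$ cuts a triangle $OPQ$ out of one of the two red angles crossed by $\ell$. The sides $OP$ and $OQ$ are red, the side $PQ$ is blue, and $\ell$ joins $O$ to an interior point $M$ of $PQ$.

A red line passes through $M$. It differs from $PQ$ and $\ell$, so it meets the interior of another side, say of $OP$. The triangle $MOP$, with apex $M$, is a configuration of the same kind with the colours exchanged. Repeating the step gives infinitely many distinct triangles inside $OPQ$, contrary to local finiteness.
\end{proof}

\subsection{D-algebraic functions in the balanced case}

\begin{theorem}\label{thm:bal}
Let $b$ be a balanced Gamma quotient with symbol $R$.

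\textup{(a)} $H_b$ is D-algebraic if and only if $R$ has at most one direction, or $R$ or $R^{-1}$ has the form \eqref{eq:beta}.

\textup{(b)} $f_b$ is D-algebraic if and only if $R$ has no irrational direction, or $R$ has the form \eqref{eq:beta} with $\xi=q^p$ for a positive integer $p$.
\end{theorem}
\begin{proof}
(a) Necessity follows from Propositions~\ref{prop:sparse} and~\ref{prop:beta}. The case of at most one direction was treated in \S\ref{ss:symbol}. The reciprocal of \eqref{eq:beta} is the symbol of
\[\mathrm B(a+As,a'+Bs)=\int_0^1t^{a-1}(1-t)^{a'-1}\big(t^A(1-t)^B\big)^s\,dt,\]
where $\alpha=e^{2\pi ia}$ and $\beta=e^{2\pi ia'}$. The inverse Mellin transform of this function is the sum of $t^a(1-t)^{a'}/|A(1-t)-Bt|$ over the two solutions $t\in(0,1)$ of $t^A(1-t)^B=x$, so it is D-algebraic. If $R$ itself has the form \eqref{eq:beta}, this applies to $b^\vee$, and we conclude by Proposition~\ref{prop:mono}(c).

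(b) Let $w(x)=x+\cdots$ solve $w=x(1+w)^{A}$. Lagrange inversion gives
\[\sum_{n\ge0}\binom{An+a}{n}x^n=\frac{(1+w)^{a+1}}{1-(A-1)w},\]
which is D-algebraic. Take $A=1+B/p$ and average over the rotations of $x$ by $p$-th roots of unity. This shows that $\sum_n\binom{(p+B)n+a}{pn}x^n$ is D-algebraic. Its symbol is \eqref{eq:beta} with $\xi=q^p$ and $\beta=e^{2\pi ia}$. Together with \S\ref{ss:symbol}, this proves sufficiency.

Conversely, suppose that $f_b$ is D-algebraic and that $R$ has an irrational direction. By Proposition~\ref{prop:sparse}, both (a) and Corollary~\ref{cor:extreme} apply. A balanced symbol with exactly one direction has a pole in it. For the reciprocal of \eqref{eq:beta}, the only direction without a pole is that of $A+B$. The corollary excludes both cases, so $R$ equals \eqref{eq:beta}.

Put $C=A+B$. We may take $b$ equivalent to $1/\mathrm B(a+As,a'+Bs)$. This function has infinitely many zeros, so it can be normalised without creating new poles. Then $(1-\xi\eta)b$ is entire, and it has polynomial growth in $S$ by \eqref{eq:refl}. So $I_{1-\xi\eta}=0$, that is,
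\[h_\lambda=\alpha\beta\,h_{\lambda+C}\quad\text{for all }\lambda.\]
Moreover $[R]=(2-\xi-\eta)\sum_{n\in\ZZ}(\xi\eta)^n$. In particular $[R]_0=2$, so each $M_\lambda$ is an involution. Since $(1-\xi\eta)[R]=0$, the operators $M_\lambda$ and $M_{\lambda+C}$ agree on the span $V$ of all translates $h_\mu$.

Let $F=[R/(1-q)]$, and suppose that $(1-\xi\eta)F\ne0$. Then $m=F_{\lambda+C}/(\alpha\beta)-F_\lambda$ is non-zero for some $\lambda$, and $M_\lambda M_{\lambda+C}$ acts on the affine space $g+V$ as the translation by $mh_\lambda$. The translations in the group generated by the $M_\mu$ form an additive subgroup of $V$, which is stable under all $M_\mu$. We have
\[M_{\mu+A}h_\mu-h_\mu=-[R]_A\,h_{\mu+A}=\alpha h_{\mu+A}.\]
So this subgroup contains a non-zero multiple of $h_{\lambda+nA}$ for every $n\ge0$. These functions are linearly independent by Lemma~\ref{lem:indep}, since $A/C$ is irrational. This contradicts Lemma~\ref{lem:cube} for the equation of $g$.

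Therefore $(1-\xi\eta)F=(1-\xi)(1-\eta)\sum_{n\in\ZZ}q^n$ vanishes. This means that $(1-\xi)(1-\eta)$ is divisible by $1-q$, so it vanishes at every $s\in\ZZ$. One of $A,B$ is irrational, say $B$, and then $1-\eta$ vanishes at no more than one integer. Hence $\alpha e^{2\pi iAn}=1$ for all other integers $n$, which gives $A\in\ZZ$ and $\alpha=1$.
\end{proof}

\section{The confluent case}\label{sect:conf}

\subsection{The exponential series}\label{ss:exp}
Let $b$ be balanced and normalised, with symbol $R$, and let $\delta>0$. Put
\[\rho(\zeta)=\frac{h(\delta\log\zeta)}{\zeta},\qquad E(y)=\int_1^\infty e^{-y\zeta}\rho(\zeta)\,d\zeta.\]
Taking Mellin transforms shows that $E(y)=H_c(y^\delta)$ for $c(s)=\Gamma(\delta s)b(s)$. By Proposition~\ref{prop:mono}(c) and Watson's lemma, $e^yE(y)$ has an expansion $\wh\psi\in y^{-\gamma}\CC[[y^{-1}]]^\times$ as $y\to+\infty$. We call $\wh E=e^{-y}\wh\psi$ the \emph{exponential series} of $(b,\delta)$.

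\begin{prop}\label{prop:exp}
If $\wh E$ is D-algebraic, then every direction of $R$ lies in $\QQ\delta$.
\end{prop}
\begin{proof}
Replacing $b(s)$ by $b(s/\delta)$, we may assume that $\delta=1$. Put $\vartheta=y\,d/dy$. Since $\vartheta\wh E/\wh E$ is D-algebraic, $\wh E$ is annihilated by a non-zero homogeneous polynomial $P(Y,\vartheta Y,\vartheta^2Y,\dots)$ with constant coefficients. Choose $P$ of minimal degree $d$, and put $Q(Y)=e^{dy}P(e^{-y}Y)$. By minimality, the linearisation $L$ of $Q$ at $\wh\psi$ is non-zero. After multiplication by a power of $y$, it has the form
\[L=\sum_kl_k(y)\,\partial_y^k,\qquad l_k\in\CC[[y^{-1}]],\quad\text{not all }l_k(\infty)=0.\]
By Proposition~\ref{prop:mono}(c), $\rho$ continues, passing below $\zeta=1$, to the universal covering of the punctured unit disc. There it is given by
\begin{equation}\label{eq:disc}
\rho(\zeta)=-\frac{h^\vee(-\log\zeta)}{\zeta}=-\frac1{2\pi i}\int_{\partial S}b^\vee(s)\,\zeta^{-s-1}\,ds.
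\end{equation}
For $\zeta_1$ in the disc with $\zeta_1\notin(-1,0]$, let $K_{\zeta_1}(y)=\int_1^{\zeta_1}e^{-y\zeta}\rho(\zeta)\,d\zeta$, integrated along the segment. This is an entire function, and Lemma~\ref{lem:trunc} applies to $e^yK_{\zeta_1}$ with $t_1=\zeta_1-1$.

\emph{Step 1: $R$ has no zero in an irrational direction.} Let $\zeta_\pm=(-1\pm i)/2$, and work in a narrow sector around $\arg y=\pi$. Both functions $\psi_\pm=e^yK_{\zeta_\pm}$ have the expansion $\wh\psi$, and $e^{-y}Q(\psi_\pm)$ is exponentially small. The difference $K_{\zeta_+}-K_{\zeta_-}$ is an integral from $\zeta_-$ to $\zeta_+$ passing to the right of $0$.

Moving the vertical side of $S$ to the left in \eqref{eq:disc} gives the expansion of $\rho$ at $0$ as a sum of residues. Watson's lemma for loop integrals and Hankel's formula for $1/\Gamma$ then yield
\[K_{\zeta_+}-K_{\zeta_-}\sim\wh\chi=-2\pi i\sum\Res\frac{b^\vee(s)\,(e^{-\pi i}y)^s}{\Gamma(1+s)},\]
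where the sum runs over the poles of $b^\vee$. By Lemma~\ref{lem:lin} with $t=-1$, the operator $e^{-y}Le^{y}$ annihilates $\wh\chi$.

The coefficients of this operator lie in $\CC[[y^{-1}]]$. So it annihilates separately each part of $\wh\chi$ whose exponents lie in one class modulo $\ZZ$. The leading exponent of such a part is a root of the indicial polynomial of the operator at $\infty$, hence only finitely many classes occur. Every non-integral pole of $b^\vee$ contributes to $\wh\chi$. If $R$ had a zero in an irrational direction, then $b^\vee$ would have poles in infinitely many classes by Lemma~\ref{lem:symbol}(a). This proves Step 1.

\emph{Step 2: $R$ has no irrational direction.} Otherwise, by Step 1 and Corollary~\ref{cor:extreme}, $W=R/(1-q)$ is not sparse. Then $W^+=\sum W_\lambda q^\lambda$ has pairs of consecutive exponents that are arbitrarily close.

Let $t>0$ with $t\notin\Lambda$. For $\arg y$ near $2\pi t$, the continuation of $E$ is $\int\exp(-ye^u)h(u)\,du$, taken from $0$ to $-2\pi it+\infty$ in the right half-plane. By Proposition~\ref{prop:mono}(a), $h$ extends to the strip $-2\pi t\le\Im u\le0$, cut along the half-lines $-2\pi i\lambda+\RR_{\le0}$ for $\lambda$ in the support of $R^+$. Push the path to the line $\Re u=-\log4$, keeping it wrapped around the cuts, and let it end along the line $\Im u=-2\pi t$.

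The vertical pieces and the final ray contribute $O(e^{|y|/4})$. Write $K=K_{1/4}$. By Proposition~\ref{prop:mono}(a) and (c), the initial piece along the lower side of $[-\log4,0]$ contributes $K(y)$, and the cut belonging to $\lambda>0$ contributes $R^+_\lambda K(e^{-2\pi i\lambda}y)$. Since $K$ is entire, we can collect the exponents in each class modulo $\ZZ$. This gives
\begin{equation}\label{eq:far}
E(y)=\sum_{t-1<\lambda<t}W_\lambda\,K(e^{-2\pi i\lambda}y)+O(e^{|y|/4}).
\end{equation}

Take consecutive exponents $\lambda<\lambda'$ of $W^+$ with $\lambda'-\lambda<1/100$. Choose $t$ so that $t-1/2$ is slightly smaller than $(\lambda+\lambda')/2$. Then $\lambda$ is strictly the nearest exponent to $t-1/2$, and $\lambda'$ is strictly the second nearest. Put $z=e^{-2\pi i\lambda}y$ and $\omega=e^{-2\pi i(\lambda'-\lambda)}$. Both $\arg z$ and $\arg(\omega z)$ are close to $\pi$. We have $K(y)=O(|e^{-y}|+e^{|y|/4})$ in all directions. So in a narrow sector the terms of $\lambda$ and $\lambda'$ are the two largest in \eqref{eq:far}, in this order, and everything else is exponentially smaller. Hence the functions
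\[\psi_1(z)=W_\lambda^{-1}e^zE(e^{2\pi i\lambda}z),\qquad\psi_2(z)=e^zK(z)\]
both have the expansion $\wh\psi(z)$, and
\[e^{(\omega-1)z}(\psi_1-\psi_2)\sim\frac{W_{\lambda'}}{W_\lambda}\,\wh\psi(\omega z),\qquad0<\Re\big((\omega-1)z\big)<|z|/10.\]

By Lemma~\ref{lem:trunc} we have $P(E)=0$ and $Q(\psi_2)=O(z^Ne^{3z/4})$. Since $P$ is homogeneous and invariant under dilations of $y$, we also have $Q(\psi_1)=0$. By Lemma~\ref{lem:lin}, $L$ annihilates $e^{(1-\omega)z}\wh\psi(\omega z)$. Its leading term gives
\[\sum_kl_k(\infty)(1-\omega)^k=0.\]
Letting $\lambda'-\lambda$ tend to $0$, we obtain infinitely many roots of a non-zero polynomial. This is a contradiction.
\end{proof}

\subsection{Divergent and entire series}
The entire case will be reduced to the divergent one, and the reduction introduces a trigonometric factor. We therefore allow such a factor throughout.

\begin{theorem}\label{thm:conf}
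Let $c$ be a Gamma quotient with $\Delta\ne0$, and let $T\in\CC[\RR]$ not vanish identically on $\ZZ$. Then $F(x)=\sum_{n>\sigma}T(n)c(n)x^n$ is D-algebraic if and only if $R_c$ has no irrational direction.
\end{theorem}
\begin{proof}
Write $T(n)=\sum_im_i\omega_i^n$ with distinct $\omega_i$ of modulus $1$ and $m_i\ne0$. Then $F(x)=\sum m_if_c(\omega_ix)$, so the condition is sufficient. Suppose now that $F$ is D-algebraic. After rescaling $x$ and $F$, we may assume that $m_1=\omega_1=1$. Put $\delta=|\Delta|$.

We need one more property of a normalised balanced quotient $b$. If $n_0$ is the least integer greater than $\sigma$, then
\[f_b(x)=\int_0^\infty h(u)\,\frac{(xe^{-u})^{n_0}}{1-xe^{-u}}\,du.\]
So $f_b$ is holomorphic outside $[1,\infty)$ and has continuous boundary values, with
\begin{equation}\label{eq:jump}
f_b(x+i0)-f_b(x-i0)=2\pi i\,h(\log x).
\end{equation}

\emph{The case $\Delta>0$.} We may assume that $c(s)=\Gamma(\delta s)b(s)$ with $b$ balanced and normalised. Then $F(y^{-\delta})$ is the termwise Laplace transform of $\rho_0(t)=t^{-1}\sum m_if_b(\omega_it^\delta)$. For small $\epsilon>0$ let $\psi_\pm(y)=\int_0^{2e^{\pm i\epsilon}}e^{-yt}\rho_0(t)\,dt$. By \eqref{eq:jump}, in a narrow sector around $\arg y=0$,
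\[\psi_+-\psi_-=2\pi i\int_1^2e^{-y\zeta}\rho(\zeta)\,d\zeta+O(e^{-3|y|/2}).\]
Put $\theta=x\,d/dx=-\delta^{-1}y\,d/dy$. Take a non-trivial equation $P(F,\theta F,\dots)=0$ with constant coefficients and of minimal total degree. Its linearisation $L=\sum l_k(x)\theta^k$ at $F$ is non-zero, and the $l_k\in\CC[[x]]$ are D-algebraic. By Lemmas~\ref{lem:trunc} and~\ref{lem:lin}, $L\wh E=0$, where $\wh E$ is the exponential series of $(b,\delta)$.

If $l_k\ne0$, the leading power in $l_k\theta^k\wh E/\wh E$ is $y^{k-\delta\ord l_k}$. Two of these powers must coincide, so $\delta\in\QQ$. Thus the $l_k$ are Puiseux series in $1/y$, and the equation $L\wh E=0$ shows that $\wh E$ is D-algebraic. By Proposition~\ref{prop:exp}, $R_b$ has no irrational direction, and neither has $R_c$.

\emph{The case $\Delta<0$.} We may assume that $c(s)=b(s)/\Gamma(1+\delta s)$ with $b$ balanced and normalised. Hankel's formula gives
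\[F(y^\delta)=\frac1{2\pi i}\int e^{y\zeta}\sum_im_if_b(\omega_i\zeta^{-\delta})\,\frac{d\zeta}\zeta,\]
along a loop which comes from $-\infty$ and encircles the unit disc. The integrand is holomorphic for $|\arg\zeta|<\pi$ outside finitely many radii of this disc. Only the term $i=1$ is singular along $(0,1]$. Move the loop to the left and use \eqref{eq:jump}. For small $\epsilon>0$ and in a narrow sector around $\arg y=0$, we obtain
\[F(y^\delta)=\int_{1-\epsilon}^1e^{y\zeta}\,h(-\delta\log\zeta)\,\frac{d\zeta}{\zeta}+O(e^{(1-\epsilon/2)|y|}).\]
Apply Proposition~\ref{prop:mono}(c) to $b^\vee$, noting that $b^{\vee\vee}$ is a constant multiple of $b$. It shows that the expansion of this integral is a non-zero multiple of the exponential series of $(b^\vee,\delta)$, evaluated at $e^{\pi i}y$. That series is therefore D-algebraic. By Proposition~\ref{prop:exp}, the only direction of $R_c$ is the one in $\QQ\delta$.

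It remains to show that $\delta$ is rational, so suppose that it is not. Write $R_c=N/D$, where $N$ and $D$ are polynomials in $q^v$ with $v\in\QQ\delta$. They vanish at only finitely many integers. Hence $U=q^{-\delta/2}NT$ does not vanish identically on $\ZZ$. By \eqref{eq:refl}, $U(s)c^\vee(-s)=D(s)T(s)c(s)$.

Let $S'=\{\Re s\ge\sigma,\ |\Im s|\le\tau\}$, with clockwise boundary. We move $\sigma$ slightly, if necessary, so that $c^\vee(-s)$ has no pole on $\partial S'$. By the residue theorem,
\[\sum_{n>\sigma}D(n)T(n)c(n)e^{nu}=\int_{\partial S'}\frac{U}{1-q}\,c^\vee(-s)\,e^{su}\,ds.\]
The left-hand side is a linear combination of translates of $F(e^u)$, so it is D-algebraic. Write $U=U_0+(1-q)U_1$, where $U_0,U_1\in\CC[\RR]$ and all exponents of $U_0$ lie in $[0,1)$. Up to finitely many residues, which are exponential polynomials in $u$, the contribution of $U_1$ is a linear combination of translates of $H_{c^\vee}(e^u)$. It is D-algebraic because $R_{c^\vee}$ has only one direction. Hence so is
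\[G(u)=\int_{\partial S'}\frac{U_0}{1-q}\,c^\vee(-s)\,e^{su}\,ds.\]

The factor $U_0/(1-q)$ is bounded for $|\Im s|\ge\tau$. For $|\Im u|<\pi\delta/2$, Stirling's formula therefore allows us to open the contour to the line $\Re s=\sigma$ and then to move this line to the left. We pass the integers and finitely many poles of $c^\vee(-s)$. After subtracting an exponential polynomial from $G$, we obtain the expansion
\[-\sum_{n>\sigma}U_0(-n)\,c^\vee(n)\,e^{-nu}\qquad(\Re u\to+\infty).\]
So the formal series $\sum U_0(-n)c^\vee(n)x^n$ is D-algebraic. Here $U_0=U$ on $\ZZ$, and $c^\vee$ has $\Delta=\delta>0$. The first case gives $\delta\in\QQ$, a contradiction.
\end{proof}

\section{The classification}

\subsection{Fox--Wright series and $H$-functions}
By Lemma~\ref{lem:symbol}(b), the conditions on symbols in Theorems~\ref{thm:bal}(b) and~\ref{thm:conf} translate into the following statement.

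\begin{theorem}\label{thm:main}
Let $c$ be a Gamma quotient. The series $f_c=\sum c(n)x^n$ is D-algebraic if and only if $c$ is equivalent to
\begin{enumerate}
\item[(i)] a Gamma quotient with rational slopes, or
\item[(ii)] the binomial coefficient
\[\binom{As+a}{ps}=\frac{\Gamma(As+a+1)}{\Gamma(ps+1)\,\Gamma((A-p)s+a+1)},\]
where $p$ is a positive integer, $A>p$ is irrational and $a\in\CC$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:H}
Let $c$ be a Gamma quotient with $\Delta\ge0$. The function $H_c$ is D-algebraic if and only if $c$ is equivalent to a Gamma quotient with commensurable slopes, or to $\mathrm B(a+As,a'+Bs)^{\pm1}$ for some $A,B>0$ and $a,a'\in\CC$.
\end{theorem}
\begin{proof}
For $\Delta=0$ this is Theorem~\ref{thm:bal}(a). For $\Delta=\delta>0$ we may assume that $c(s)=\Gamma(\delta s)b(s)$ as in \S\ref{ss:exp}. If $H_c$ is D-algebraic, so is the exponential series of $(b,\delta)$. By Proposition~\ref{prop:exp}, $R_c$ then has only one direction. The converse was noted in \S\ref{ss:symbol}.
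\end{proof}

\subsection{The classical examples}

\begin{cor}
Let $\beta\in\CC$. The Mittag-Leffler function $E_{\alpha,\beta}$, where $\alpha>0$, and the Wright function
\[\sum_{n\ge0}\frac{x^n}{n!\,\Gamma(\alpha n+\beta)},\qquad\alpha>-1,\]
are D-algebraic if and only if $\alpha\in\QQ$.
\end{cor}
\begin{proof}
For rational $\alpha$, both are finite sums of hypergeometric series. For irrational $\alpha>0$, apply Theorem~\ref{thm:conf} with $T=1$. For irrational $\alpha\in(-1,0)$, the reflection formula writes the coefficients of the Wright function as $T(n)c(n)$, with $T(s)=\pi^{-1}\sin\pi(\alpha s+\beta)$ and $c(s)=\Gamma(1-\beta-\alpha s)/\Gamma(1+s)$. The same theorem applies.
\end{proof}

\begin{cor}
Let $A>B>0$. The series $\sum_n\binom{An}{Bn}x^n$ is D-algebraic if and only if $A$ and $B$ are both rational, or one of $B$ and $A-B$ is an integer.
\end{cor}
\begin{proof}
The symbol is $(1-q^B)(1-q^{A-B})/(1-q^A)$. It has exactly one direction if $A/B\in\QQ$, and three directions otherwise. Now apply Theorem~\ref{thm:bal}(b).
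\end{proof}

\begin{remark}
A problem of I.\ Pak and D.\ Yeliussizov, see \cite{Pa18}, asks whether a sequence is holonomic as soon as its ordinary and exponential generating series are both D-algebraic. For Gamma quotients the answer is affirmative. Indeed, at least one of $c(s)$ and $c(s)/\Gamma(1+s)$ has $\Delta\ne0$, so Theorem~\ref{thm:conf} applies.
\end{remark}

\begin{remark}
By the reflection formula, Theorem~\ref{thm:conf} also covers series with negative slopes in the denominator, provided that the resulting $\Delta$ is non-zero. Balanced series with slopes of both signs, and $H$-functions of general type $H^{m,n}$, are not classified here.
\end{remark}

\end{document}
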